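\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SKh}{\mathrm{SKh}}
\newcommand{\HFL}{\widehat{\mathrm{HFL}}}
\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\wt}{\widetilde}

\title{Knot Floer homology and powers of braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baldwin and Grigsby asked whether the sutured annular Khovanov homology, or the link Floer homology, of all powers of a braid determines its conjugacy class up to reversal, at least for alternating braids. We show that neither does, and that a third invariant succeeds: the knot Floer homology of the lifted axis in the branched double cover. For odd $n\geq 5$, its values on powers detect, up to conjugacy and reversal and among all $n$-braids, every alternating braid that involves all the generators. More generally, they detect every pseudo-Anosov braid whose lift has orientable foliations and acts hyperbolically on homology.
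\end{abstract}
\maketitle

\section{Introduction}

Let $B_n$ be the braid group, with Artin generators $\sigma_1,\dots,\sigma_{n-1}$ and full twist $\Delta^2$. We write $\sigma\sim\tau$ for conjugacy, $\widehat\sigma$ for the closure of $\sigma$, $B$ for its axis, and $\sigma^r$ for the \emph{reverse} of $\sigma$, obtained by reading a word backwards. In this paper a braid is \emph{alternating} if it is a product of the letters $\sigma_1,\sigma_2^{-1},\sigma_3,\sigma_4^{-1},\dots$ in which each of these $n-1$ letters occurs.

Baldwin and Grigsby \cite{BG} studied two categorified conjugacy class invariants, the sutured annular Khovanov homology $\SKh(\widehat\sigma)$ and the link Floer homology $\HFL(\widehat\sigma\cup B)$. They proved that both solve the word problem, and that both miss the difference between $\sigma$ and $\sigma^r$. They ended by asking whether passing to powers recovers everything else. With $H$ standing for either theory:
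\begin{enumerate}
\item If $H(\widehat{\sigma^k})\cong H(\widehat{\tau^k})$ for every $k\geq0$, must $\sigma\sim\tau$ or $\sigma\sim\tau^r$?
\item Is this true at least when $\sigma$ and $\tau$ are alternating?
\end{enumerate}

We show that the answer to both questions is no (Theorem \ref{thm:fail}). Our main result is that the answer becomes yes for a closely related theory. When $n$ is odd, $B$ lifts to a fibered knot $\wt B$ in the branched double cover $\Sigma(\widehat\sigma)$, and we consider $\HFK(\Sigma(\widehat\sigma),\wt B)$ with its splitting over $\mathrm{Spin}^c$ structures. For odd $n\geq5$ we prove that (1) holds for this theory whenever $\sigma$ is alternating, with \emph{no hypothesis on} $\tau$ (Theorem \ref{thm:main}). In fact it holds whenever $\sigma$ lifts to a pseudo-Anosov map with orientable foliations and no homological eigenvalue on the unit circle. This comes from a statement about fibered knots of genus at least two with such monodromy (Theorem \ref{thm:fibered}). No compatibility is assumed between the isomorphisms for different $k$, or with the deck transformations. We do not treat the remaining braids; see Question \ref{q:open}.

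Earlier detection theorems for braids concern short lists and special families; see \cite{BMa,Bi,Sa} and the references there. The closest precedent is Greene's theorem \cite{Gr} that the Heegaard Floer homology of the branched double cover determines an alternating link up to mutation \emph{among alternating links}, which prompted Question (2). The growth rate of the groups we study was known to give the stretch factor \cite{LOT,GS}, and we use this fact.

The proof is dynamical. Franks \cite{Fr} constructed an equivariant map from the fiber to its Jacobian torus. The $\mathrm{Spin}^c$ structures for the $k$th power correspond to the points of period $k$ in this torus, and Floer homology records which of them come from periodic points of the surface. We are only given abstract finite groups, so we first rebuild the torus from their large Fourier coefficients. We then rebuild the surface from its image in the torus. The local form of this image goes back to Fathi \cite{Fa}, and Proposition \ref{prop:rigid} is a relative, for two surfaces, of the theorem of Barge and Kwapisz \cite{BK} that the Franks map is almost everywhere injective. The twisted matrix products in Lemma \ref{lem:fourier} are of the kind used by Bufetov and Solomyak \cite{BS}. The counterexamples combine the trace-equivalent words of Horowitz \cite{Ho} and Kanenobu \cite{Ka} with a form of the rotor construction \cite{APR}.

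\section{Three Braid Conjugacy Class Invariants}

All Floer and Khovanov groups have coefficients in $\Z/2\Z$. We write $\sig$ for the signature of a link.

\subsection{Annular Khovanov Homology and Link Floer Homology}\label{sec:two}
We follow the conventions of \cite{BG} and need only two facts.

First, the graded Euler characteristic of $\SKh(\widehat\sigma)$ is the annular Jones polynomial, a trace of the image of $\sigma$ in the Temperley--Lieb algebra. If $\sigma$ is alternating and $n$ is odd, this polynomial and $\sig(\widehat\sigma)$ determine $\SKh(\widehat\sigma)$ with its three gradings \cite[Sec.~4]{Ro}.

Second, the graded Euler characteristic of $\HFL(\widehat\sigma\cup B)$ is determined up to sign by the number of components of $\widehat\sigma$ and the characteristic polynomial of the Burau matrix of $\sigma$ \cite[Sec.~2.2]{BG}. For a quasi-alternating link, the Maslov grading is determined by the total Alexander grading, the signature and the number of components \cite[Thm.~2]{MO}. In that case, therefore, these data and $\sig(\widehat\sigma\cup B)$ determine $\HFL(\widehat\sigma\cup B)$.

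\subsection{Knot Floer Homology of the Lifted Axis}
Let $F$ be a compact oriented surface of genus $g$ with connected boundary, and let $h$ be a diffeomorphism of $F$ fixing $\partial F$ pointwise. Let $Y(h)$ be the open book with monodromy $h$ and let $\HFK(h)$ be the knot Floer homology of its binding. It splits over $\mathrm{Spin}^c(Y(h))$, an affine space over $H_1(Y(h))$.

\begin{definition}
We write $\HFK(h)\cong\HFK(h')$ if there are a group isomorphism $\Phi:H_1(Y(h))\to H_1(Y(h'))$ and a $\Phi$-equivariant bijection of $\mathrm{Spin}^c$ structures such that corresponding summands are isomorphic, preserving the Alexander grading and, where it is defined, the rational Maslov grading.
\end{definition}

For $n=2g+1$, a braid $\sigma\in B_n$ lifts to a diffeomorphism $h_\sigma$ of the branched double cover $F$ of the disk, and $\HFK(\Sigma(\widehat\sigma),\wt B)=\HFK(h_\sigma)$.

Let $S=F/\partial F$, with base point $p=[\partial F]$. Put
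\[H=H_1(S;\Z),\qquad A=h_*:H\to H,\qquad G_k=H/(A^k-1)H=H_1(Y(h^k)).\]
Call $A$ \emph{hyperbolic} if it has no eigenvalue on the unit circle. In that case $G_k$ is finite, of order growing exponentially in $k$, and up to a universal sign its linking form is
\begin{equation}\label{eq:lk}
\lk(v,w)=((A^k-1)^{-1}v)\cdot w\in\Q/\Z.
\end{equation}

Let $\wt S$ be the universal abelian cover, and lift $h$ so as to fix a lift $\tilde p$ of $p$. If $h^k(z)=z$ and $\tilde h^k(\tilde z)=\tilde z+v$, call $[v]\in G_k$ the \emph{class} of $z$. Let $L_k(v)$ be the total index of the fixed points of class $v$. It is unchanged by homotopies fixing $p$. The objects attached to a second map $h'$ will carry primes.

\begin{lemma}\label{lem:floer}
Suppose $A$ is hyperbolic and $\HFK(h^k)\cong\HFK(h'^k)$ for all $k\geq1$, with isomorphisms $\Phi_k:G_k\to G'_k$. Then:
\begin{enumerate}[(a)]
\item $A$ and $A'$ have the same characteristic polynomial, and $L'_k\circ\Phi_k=L_k$;
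\item if $h$ and $h'$ are pseudo-Anosov, they have the same stretch factor;
\item $\Phi_k$ preserves $2\lk$;
\item the contact structures supported by $h^k$ and $h'^k$ have the same invariant $d_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $\mathrm{Spin}^c$ summand has total Euler characteristic $1$. So the Maslov grading determines the mod $2$ grading, and the isomorphisms preserve Euler characteristics. By \cite{FJR}, the Euler characteristic of $\HFK(h^k)$, as an element of $\Z[G_k][t^{\pm1}]$ up to sign and translation, is $\det(t-J)$. Here $J$ is the Fox Jacobian of $h^k$ over $\Z[G_k]$. Sending $G_k$ to $1$ gives the characteristic polynomial of $A^k$. The top Alexander grading has rank one and so provides an origin among the $\mathrm{Spin}^c$ structures. The next coefficient is $-\tr J$, and $\sum_vL_k(v)[v]=2-\tr J$ by the trace formula of \cite{FH}. (A change of conventions replaces $v$ by $-v$ for both maps, which does no harm.) This proves (a).

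The stretch factor is the exponential growth rate of the dimension of $\HFK(h^k)$ in Alexander grading $1-g$ \cite[Cor.~1.4]{GS}, which gives (b). Modulo $\Z$, the Maslov gradings in the summand $\mathfrak s$ equal $(c_1(\mathfrak t)^2-\operatorname{sign}(X))/4$ for any $\mathrm{Spin}^c$ four-manifold $(X,\mathfrak t)$ bounded by $(Y,\mathfrak s)$ \cite{OS1}. The second difference of this function of $\mathfrak s$ is $2\lk$, up to a universal sign, which gives (c). The Maslov grading of the generator in extremal Alexander grading determines $d_3$ \cite[Sec.~4]{OS2}, which gives (d).
\end{proof}

\begin{definition}
We call $h$ \emph{sharp} if $A$ is hyperbolic and $h$ is isotopic on $S-p$ to a pseudo-Anosov map with orientable foliations. A braid $\sigma$ on an odd number of strands is \emph{sharp} if $h_\sigma$ is.
\end{definition}

The name refers to the following standard fact, which we will use: a pseudo-Anosov map has orientable foliations if and only if its stretch factor equals the spectral radius of $A$ \cite[Sec.~4]{BB}.

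\begin{lemma}\label{lem:alt}
For odd $n\geq3$, alternating $n$-braids are sharp.
\end{lemma}

\begin{proof}
The generators lift to Dehn twists about a chain $c_1,\dots,c_{2g}$ that fills $S-p$. Orient the chain so that the odd curves cross the even ones with the same sign. For a suitable choice of this sign, the $i$th letter acts on $H$ by $(I+e_{i,i-1})(I+e_{i,i+1})$, where matrix units with an index out of range are zero. By Penner \cite{Pe}, $h_\sigma$ is pseudo-Anosov and its stretch factor is the spectral radius of the product $A$. So its foliations are orientable.

The matrix $A$ is invertible and totally nonnegative, and its entries adjacent to the diagonal are positive. Such a matrix has simple positive eigenvalues \cite{GK}. As $A$ is symplectic, $1$ cannot be a simple eigenvalue.
\end{proof}

\section{Detection by Powers: The Lifted Axis Succeeds}

This section proves the following two theorems.

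\begin{theorem}\label{thm:main}
Let $n\geq5$ be odd and let $\sigma\in B_n$ be sharp, for instance alternating. Let $\tau\in B_n$ be arbitrary. If
\[\HFK(\Sigma(\widehat{\sigma^k}),\wt B)\cong\HFK(\Sigma(\widehat{\tau^k}),\wt B)\quad\text{for all }k\geq1,\]
then $\sigma\sim\tau$ or $\sigma\sim\tau^r$.
\end{theorem}

\begin{theorem}\label{thm:fibered}
Let $g\geq2$, let $h$ be sharp, and let $h'$ be arbitrary. If $\HFK(h^k)\cong\HFK(h'^k)$ for all $k\geq1$, then $h'$ is sharp. Moreover, the pseudo-Anosov representatives $\phi,\phi'$ satisfy
\[\psi\phi^a\psi^{-1}=\phi'^{\,\epsilon a}\]
for some $a\geq1$, some $\epsilon=\pm1$, and some homeomorphism $\psi$ of the closed surfaces of degree $\epsilon$.
\end{theorem}

Both proofs are in Subsection \ref{sec:proofs}. Until then $g\geq2$ and $h,h'$ are sharp, with the same stretch factor $\lambda$. We are free to replace both maps by a common power. So we assume that $S$ has a translation structure, with local coordinates $(x,y)$, in which $D\phi=\operatorname{diag}(\lambda,\lambda^{-1})$, and likewise for $S'$.

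The horizontal and vertical foliations are minimal and uniquely ergodic, and $\phi$ has a Markov partition into small rectangles $R_1,\dots,R_r$ with primitive transition matrix \cite{FLP}. For any segment transverse to either foliation, the first-return trajectories, closed up along the segment, generate $H$. We call these \emph{return loops}. Finally, a translation automorphism of $S$ has finite order, so it is the identity if it acts trivially on $H$.

\subsection{The Image of the Franks Map}\label{sec:franks}
Put $V=H\otimes\R$ and $\T=V/H$. Let $V=E^u\oplus E^s$ be the expanding and contracting subspaces of $A$. Both have dimension $g$, and neither contains a nonzero vector of $H$. By \cite{Fr} there is a unique continuous map $f:S\to\T$ that induces the identity on $H$ and satisfies $f(p)=0$ and $f\phi=Af$. It is the same for all nonzero powers of $\phi$.

Let $\tilde f:\wt S\to V$ be the lift with $\tilde f(\tilde p)=0$, and put $\Lambda=f(S)$ and $\wt\Lambda=\tilde f(\wt S)$. Let $\ell=(\ell^u,\ell^s):V\to\R^2$ be the period map of $(dx,dy)$. Then $\ell^u$ vanishes on $E^s$ and $\ell^s$ vanishes on $E^u$.

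\begin{lemma}\label{lem:sheets}
\begin{enumerate}[(a)]
\item The map $\ell\tilde f$ is the developing map of $\wt S$. On each rectangle in $\wt S$ we have $\tilde f(x,y)=\alpha(x)+\beta(y)$, with $\alpha$ valued in $E^u$ and $\beta$ in $E^s$.
\item On any interval, the differences of values of $\alpha$ span $E^u$, and those of $\beta$ span $E^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference between $\ell\tilde f$ and the developing map based at $\tilde p$ is $H$-invariant, hence bounded. It intertwines $\tilde\phi$ with $\operatorname{diag}(\lambda,\lambda^{-1})$, so it vanishes. Two points of a vertical leaf stay at bounded distance under forward iteration, so their images under $\tilde f$ differ by an element of $E^s$. Horizontal leaves are similar, and (a) follows.

The $E^u$-component of the class of a vertical return loop to a horizontal interval is a difference of two values of $\alpha$ on that interval. These classes generate $H$. The same argument applies to $\beta$.
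\end{proof}

Call the image under $\tilde f$ of a lifted Markov rectangle a \emph{sheet}. Then $\wt\Lambda$ is a locally finite union of sheets, and $\ell$ is injective on each. In particular the fibers of $f$ are finite and the fibers of $\ell|_{\wt\Lambda}$ are discrete.

\begin{lemma}\label{lem:arcs}
Let $a(s)$ and $b(t)$ be injective paths in $V$ with $a(s)+b(t)\in\wt\Lambda$ for all $s,t$. After shrinking their domains and possibly exchanging them, there are a sheet $\alpha(x)+\beta(y)$ and strictly monotone functions $x(s)$, $y(t)$ such that $a(s)-\alpha(x(s))$ and $b(t)-\beta(y(t))$ are constant.
\end{lemma}

\begin{proof}
Finitely many sheets contain all the sums, and the preimage of one of them has interior. So we may assume
\[a(s)+b(t)=\alpha(x)+\beta(y),\qquad (x,y)=\ell a(s)+\ell b(t).\]
Projecting to $E^u$ shows that $\alpha(\ell^ua(s)+\ell^ub(t))$ is the sum of a function of $s$ and a function of $t$. If $\ell^ua$ and $\ell^ub$ were both nonconstant, the continuous function $\alpha$ would have vanishing second differences on an interval, and so be affine there. This contradicts Lemma \ref{lem:sheets}(b), since $g\geq2$.

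Thus $x$ depends on at most one of $s,t$, and so does $y$. As neither path is constant, they depend on different variables, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:rigid}
Identify $H$ with $H'$, and suppose that $A=A'$ and $\ell=\ell'$. Suppose also that $\Lambda=\Lambda'+c$ for a fixed point $c\in\T$ of $A$. Then there is an isomorphism of translation surfaces $\psi:S\to S'$ with $f=f'\psi+c$ and $\psi\phi=\phi'\psi$.
\end{proposition}

\begin{proof}
Replace $f'$ by $f'+c$. The set
\[Z=\{(z,z')\in S\times S' : f(z)=f'(z')\}\]
is compact and invariant under $\phi\times\phi'$, and both of its projections have finite fibers. Let $Z^\circ$ be the cofinite subset where neither coordinate is singular.

Around the two coordinates of $\zeta\in Z^\circ$, take open squares of equal size, as large as possible subject to avoiding the singularities and to a small fixed upper bound. In centered coordinates, suitable lifts of $f$ and $f'$ are $v+\alpha(x)+\beta(y)$ and $v+\alpha'(x)+\beta'(y)$, where $\alpha,\beta,\alpha',\beta'$ vanish at $0$. By Lemma \ref{lem:sheets}(a), the part of $Z$ in the product of the squares is
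\[\{((x,y),(x,y)) : x\in Z^u,\ y\in Z^s\},\qquad Z^u=\{\alpha=\alpha'\},\quad Z^s=\{\beta=\beta'\}.\]
Let $\Omega$ be the set of $\zeta\in Z^\circ$ for which $Z^u$ and $Z^s$ are both neighborhoods of $0$. It is open in $Z$ and invariant, and it projects to $S$ and $S'$ by local homeomorphisms that differ locally by a translation. It is nonempty: a sheet of $\tilde f$ is covered by finitely many sheets of $\tilde f'$, so an open part of it lies in one of them.

We claim that $\Omega$ is closed in $Z^\circ$. Periodic points are dense in $S$ and the fibers of $Z\to S$ are finite, so periodic points are dense in $\Omega$. At a periodic point of $\Omega$, iterating a short horizontal segment shows that $Z^u$ is the whole side of the square. Iterating backwards does the same for $Z^s$. If $\zeta\in Z^\circ$ is a limit of points of $\Omega$, it lies in the product of the squares of a nearby periodic point of $\Omega$. So $\zeta\in\Omega$, as claimed.

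Over the complement of a finite set, $\Omega\to S$ is therefore a proper local homeomorphism, that is, a finite covering. Choose a component and fill in its punctures. This gives a closed Riemann surface $C$ with a branched covering $\pi:C\to S$. The other projection is a local isometry off the punctures, so it extends to a holomorphic map $\pi':C\to S'$. Here the complex structures are those of the coordinates $x+iy$.

Since $f\pi=f'\pi'$, we have $\pi^*=\pi'^*$ on $\operatorname{Hom}(H,\C)$. These maps are injective and respect Hodge type. So the same classes are represented by holomorphic forms on $S$ and on $S'$, and corresponding forms have the same pullback to $C$. Hence the Abel--Jacobi maps $j:S\to\T$ and $j':S'\to\T$ satisfy $j\pi=j'\pi'$ up to a constant. Both are embeddings, so $\pi'=\psi\pi$ for a homeomorphism $\psi$. It is locally a translation, and $f=f'\psi$. Finally, $\psi^{-1}\phi'^{-1}\psi\phi$ is a translation automorphism acting trivially on $H$, so it is the identity.
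\end{proof}

\begin{proposition}\label{prop:image}
\begin{enumerate}[(a)]
\item No nonzero translation of $\T$ preserves $\Lambda$.
\item There is no splitting $\T=\T_1\times\T_2$ into nontrivial subtori for which $\Lambda$ is a product $\Lambda_1\times\Lambda_2$.
\item Let $\theta:\T\to\T'$ be any isomorphism of tori with $\theta\Lambda=\Lambda'$. Then there is an affine homeomorphism $\psi:S\to S'$ with $f'\psi=\theta f$ and $\psi\phi^a\psi^{-1}=\phi'^{\,\epsilon a}$ for some $a\geq1$ and $\epsilon=\pm1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The translations preserving $\Lambda$ form a closed subgroup. If it is nontrivial, it contains a torsion point $c\neq0$, and some power of $A$ fixes $c$. Proposition \ref{prop:rigid} gives a translation automorphism $\psi$ with $f=f\psi+c$. It acts trivially on $H$, so it is the identity and $c=0$, a contradiction.

(b) Each $\Lambda_i$ is a continuous image of $S$, and it is not a point because $f$ is onto on homology. So it contains an arc. Apply Lemma \ref{lem:arcs} to lifts of these two arcs. By Lemma \ref{lem:sheets}(b), the tangent space of one of the subtori contains $E^u$ and that of the other contains $E^s$. Then $E^u$ is the tangent space of a subtorus and contains a nonzero vector of $H$, which is impossible.

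(c) Identify the tori by $\theta$. Apply Lemma \ref{lem:arcs} for $\wt\Lambda'$ to the paths $\alpha,\beta$ of a sheet of $\wt\Lambda$. After possibly replacing $\phi'$ by its inverse and exchanging the coordinates of $S'$, we find that, on some intervals and up to constants, $\alpha$ and $\beta$ are monotone reparametrizations of paths $\alpha'$ and $\beta'$. Hence $E^u=E'^u$ and $E^s=E'^s$.

The function $\ell'^u\tilde f$ on $\wt S$ is now constant on vertical leaves, changes by constants under $H$, and is strictly monotone on one horizontal interval. By minimality, every horizontal segment is a finite union of pieces that flow vertically into a translate of this interval. The function therefore defines a transverse measure for the vertical foliation. By unique ergodicity, $\ell'^u$ is a nonzero multiple of $\ell^u$. The same holds for $\ell'^s$ and $\ell^s$. Rescale the two coordinates of $S'$, possibly by negative factors, so that $\ell'=\ell$.

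Let $K$ be the group of automorphisms of $H$ that preserve $\Lambda$ and $\ell$. We claim that $K$ is finite. There is a $\delta>0$ such that every path in $\wt\Lambda$ whose image under $\ell$ has diameter less than $\delta$ has diameter at most $1$. Otherwise, translating subpaths of diameter $1$ by $H$ and taking a Hausdorff limit would give a nontrivial continuum in a fiber of $\ell|_{\wt\Lambda}$. If $R$ is a rectangle of diameter less than $\delta$, every element of $K$ therefore carries $\tilde f(R)$ to a set of diameter at most $1$. The differences of points of $\tilde f(R)$ span $V$, so $K$ is bounded, and hence finite.

All the maps $A^{-m}A'^m$ lie in $K$. Two of them coincide, so $A^a=A'^a$ for some $a\geq1$. Now apply Proposition \ref{prop:rigid} to the $a$th powers.
\end{proof}

\subsection{Recovering the Torus from Finite Groups}\label{sec:fourier}
The map $v\mapsto(A^k-1)^{-1}v$ identifies $G_k$ with $\operatorname{Fix}(A^k)\subset\T$, and it takes the class of a fixed point $z$ to $f(z)$. For a character $\xi$ of $G_k$, put
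\[T_k(\xi)=-\lambda^{-k}\sum_{v\in G_k}L_k(v)\,\xi(v).\]
Nonsingular fixed points have index $-1$. So, uniformly in $\xi$,
\[T_k(\xi)=\lambda^{-k}\sum_{\phi^kz=z}\xi(f(z))+O(\lambda^{-k}).\]
Let $\mu$ be the pushforward under $f$ of the normalized area on $S$. Its support is $\Lambda$. Its Fourier coefficients $\widehat\mu(w)$ are indexed by $w\in H^*=\operatorname{Hom}(H,\Z)$.

Each $w\in H^*$ restricts to a character $w_{(k)}$ of $G_k\subset\T$. We can also view any character of $G_k$ as a character of $H$, that is, as a point of $V^*/H^*$. From this point of view $w_{(k)}=w(A^k-1)^{-1}$, and hyperbolicity gives two facts.
\begin{itemize}
\item[(i)] The distance from $(wA^j)_{(k)}$ to the trivial character decays exponentially in the distance from $j$ to $0$ in $\Z/k$, uniformly in $k$.
\item[(ii)] If $w\neq0$, then $w_{(k)}$ converges to a nontrivial character of $H$ as $k\to\infty$.
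\end{itemize}
For (ii), write $w=w^u+w^s$ according to $V=E^u\oplus E^s$. The limit is $-w^s$. If $w^s$ were in $H^*$, then $w^s$ and $w^u$ would be lattice vectors contracted by $A$ and $A^{-1}$ respectively, so both would vanish.

\begin{lemma}\label{lem:fourier}
\begin{enumerate}[(a)]
\item Fix $w_1,\dots,w_m\in H^*$. Let $k\to\infty$, and let the mutual distances of $j_1,\dots,j_m\in\Z/k$ tend to infinity. Then
\[T_k\Big(\big(\textstyle\sum_iw_iA^{j_i}\big)_{(k)}\Big)\longrightarrow\prod_i\widehat\mu(w_i).\]
\item There is a finite set $W\subset H^*$ with the following property. For every $c>0$ there is an $m$ such that, for large $k$, every $\xi$ with $|T_k(\xi)|\geq c$ has the form $(\sum_{i=1}^mw_iA^{j_i})_{(k)}$ with $w_i\in W$.
\item There is a $\kappa<1$ with $|\widehat\mu(w)|\leq\kappa$ for all $w\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apart from a bounded number of exceptions, fixed points of $\phi^k$ correspond bijectively to closed paths of length $k$ in the transition graph of the Markov partition. By the Perron--Frobenius theorem there are $(1+o(1))\lambda^k$ such paths. By the same theorem, widely separated windows of fixed length in a random closed path are asymptotically independent, and each is distributed according to the Parry measure, which codes area. Continuous functions are uniform limits of functions of a finite window, so (a) follows.

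Choose lifts $\wt R_i$ of the rectangles and a positive right eigenvector $(u_i)$ of the transition matrix. For a character $\eta$ of $H$, define an $r\times r$ matrix by
\[Q_N(\eta)_{ij}=\lambda^{-N}\frac{u_j}{u_i}\sum\eta(v),\]
where the sum has one term for each crossing of a lift $\wt R_j+v$ by $\tilde\phi^N(\wt R_i)$. Then
\[Q_N(\eta)=Q_1(\eta A^{N-1})\cdots Q_1(\eta A)\,Q_1(\eta),\qquad T_k(\xi)=\tr Q_k(\xi)+O(\lambda^{-k}).\]
For the trivial character, $Q_1$ is a primitive stochastic matrix $P$. So $\|Q_N(\eta)\|\leq1$ in the maximum row sum norm.

Suppose $\eta$ is nontrivial. Choose a vertical segment inside $R_1$, and a horizontal return loop to it on whose class $\eta$ is not $1$. By minimality, for large $N$ each $\phi^N(R_i)$ runs along such a return. So $\tilde\phi^N(\wt R_i)$ crosses two lifts $\wt R_1+v$ and $\wt R_1+v'$ with $\eta(v)\neq\eta(v')$. Hence $\|Q_N(\eta)\|<1$.

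Fix a norm on $V^*$. Choose $\varepsilon>0$ so small that if $\|\omega\|,\|\omega'\|<\varepsilon$ and $\omega A-\omega'\in H^*$, then $\omega A=\omega'$. Call a character \emph{far} if its distance from the trivial character is at least $\varepsilon$. The norms $\|Q_N(\eta)\|$ are continuous in $\eta$ and nonincreasing in $N$. By compactness there are $N$ and $\kappa<1$ with $\|Q_N(\eta)\|\leq\kappa$ for all far $\eta$.

Let $\xi$ be a character of $G_k$, and suppose $\xi A^j$ is far for exactly $d$ values $j\in\Z/k$. The product $Q_k(\xi)$ contains at least $d/N-1$ disjoint blocks of norm at most $\kappa$. So $|\tr Q_k(\xi)|\leq r\kappa^{d/N-1}$, and $d$ is bounded when $|T_k(\xi)|\geq c$ and $k$ is large.

For $j\in\Z/k$ let $\omega_j\in V^*$ be a shortest lift of $\xi A^j$. The vectors $w_j=\omega_jA-\omega_{j+1}$ lie in a finite set $W\subset H^*$ that is independent of $k$ and $\xi$, and we take $0\in W$. At most $2d$ of them are nonzero, and
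\[\omega_0(A^k-1)=\sum_{j=0}^{k-1}w_jA^{k-1-j}.\]
This proves (b). It also shows that $d\geq1$ unless $\xi$ is trivial.

For (c), take $\xi=w_{(k)}$. By (ii) it is nontrivial for large $k$, so the cyclic product $Q_k(\xi)$ contains a block of norm at most $\kappa$. By (i), that block is at bounded distance from $j=0$. Also by (i), the product of the factors with $k/3\leq j\leq2k/3$ converges to $\Pi=\lim P^m$, a stochastic matrix with equal rows. Since $|\tr(U\Pi)|\leq\|U\|$ for every matrix $U$, we get $|\widehat\mu(w)|=\lim|\tr Q_k(\xi)|\leq\kappa$.
\end{proof}

\begin{proposition}\label{prop:torus}
Suppose there are group isomorphisms $\Phi_k:G_k\to G'_k$ with $L'_k\circ\Phi_k=L_k$ for all $k$. Then there is an isomorphism $\theta:\T\to\T'$ with $\theta\Lambda=\Lambda'$. Moreover, every positive integer has infinitely many multiples $k$ for which $\theta|_{G_k}$ is $\Phi_k$ followed by a power of $A'$.
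\end{proposition}

\begin{proof}
Fix a nonprincipal ultrafilter on the positive integers that contains the set of factorials. Let $\Gamma$ be the ultraproduct of the character groups of the $G_k$, written additively, and let $T:\Gamma\to\C$ be the ultralimit of the $T_k$. Let $\mathcal E\subset\Gamma$ be the subgroup generated by $\{\gamma:T(\gamma)\neq0\}$.

A \emph{place} $\nu$ is a sequence $(j_k\in\Z/k)$, where two sequences are identified if their distance is bounded on a set in the ultrafilter. It determines a subgroup
\[H^*_\nu=\{((wA^{j_k})_{(k)})_k : w\in H^*\}\subset\Gamma.\]
By (i) and (ii), each $H^*_\nu$ is a copy of $H^*$ and their sum is direct. Indeed, given a relation, shift any one of its places to $0$ and take the limit in $V^*/H^*$. By Lemma \ref{lem:fourier}(a), $T$ restricts to $\widehat\mu$ on each $H^*_\nu$ and is multiplicative over the components of the direct sum. By Lemma \ref{lem:fourier}(b), $T$ vanishes outside the direct sum.

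The support of $\widehat\mu$ generates $H^*$. Otherwise $\mu$ would be invariant under a nonzero translation, contrary to Proposition \ref{prop:image}(a). Therefore $\mathcal E=\bigoplus_\nu H^*_\nu$.

The maps $\Phi_k$ identify $(\Gamma',T')$ with $(\Gamma,T)$. So there is a second decomposition $\mathcal E=\bigoplus_{\nu'}H'^*_{\nu'}$, over which $T$ is also multiplicative. Choose $\kappa$ as in Lemma \ref{lem:fourier}(c) for both maps. Suppose $T(\gamma)\neq0$ and $\gamma$ has at least two nonzero components in one of the decompositions. Then each of these components $\gamma_i$ satisfies
\[|T(\gamma)|/\kappa\leq|T(\gamma_i)|\leq1.\]
Hence the process of repeatedly splitting $\gamma$ in the two decompositions terminates, and $\gamma$ is a sum of elements of the intersections $H^*_\nu\cap H'^*_{\nu'}$. It follows that
\[H^*_\nu=\bigoplus_{\nu'}\big(H^*_\nu\cap H'^*_{\nu'}\big),\]
and $\widehat\mu$ is multiplicative over this splitting. If two summands were nonzero, $\mu$ would be a product measure for a nontrivial splitting of $\T$, contrary to Proposition \ref{prop:image}(b). So each $H^*_\nu$ lies in a single $H'^*_{\nu'}$, and by symmetry equals it.

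Apply this to the place $0$. Powers of $A'$ preserve $L'_k$, so after composing each $\Phi_k$ with such a power we may assume that the corresponding place $\nu'$ is also $0$. We obtain an isomorphism $H'^*\to H^*$ that matches $\widehat{\mu'}$ with $\widehat\mu$. Its dual $\theta$ carries $\mu$ to $\mu'$, and hence $\Lambda$ to $\Lambda'$. Testing on a basis of $H'^*$ shows that $\theta|_{G_k}=\Phi_k$ for all $k$ in a set in the ultrafilter.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:fibered}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:fibered}]
Now only $h$ is known to be sharp. By Lemma \ref{lem:floer}(a), $A'$ is hyperbolic, so $h'$ is not periodic.

Suppose $h'$ is reducible. Pass to a power that fixes an essential nonperipheral curve pointwise. The curve is separating, since $1$ is not an eigenvalue, and both of its sides have positive genus. This gives an invariant splitting $H'=H_1\oplus H_2$ with nonzero summands, and hence $G'_k=N_1\oplus N_2$. If $c$ is the class of the points of the curve, then $L'_k$ is supported on $(c+N_1)\cup(c+N_2)$. The subgroups $N_1$, $N_2$ and $0$ all have exponentially large index. Transport them to $G_k$ by $\Phi_k$.

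For any subgroup $N\subset G_k$, with annihilator $N^\perp$,
\[\lambda^{-k}\Big|\sum_{v\in c+N}L_k(v)\Big|\leq\frac1{|N^\perp|}\sum_{\xi\in N^\perp}|T_k(\xi)|.\]
By Lemma \ref{lem:fourier}(b), only polynomially many of the uniformly bounded numbers $|T_k(\xi)|$ exceed any given positive constant. So the right side tends to $0$ when $N$ has exponentially large index. By inclusion--exclusion, $\lambda^{-k}\sum_vL_k(v)\to0$. But this limit is $-1$.

Hence $h'$ is pseudo-Anosov. By Lemma \ref{lem:floer}(a) and (b), its stretch factor is the spectral radius of $A'$, so $h'$ is sharp.

Propositions \ref{prop:torus} and \ref{prop:image}(c) now give $\theta$, $\psi$, $a$ and $\epsilon$. It remains to show that $\deg\psi=\epsilon$. Choose a large multiple $k$ of $a$ for which $\theta|_{G_k}$ is $\Phi_k$ followed by a power of $A'$. Then $\theta$ preserves $2\lk$, by Lemma \ref{lem:floer}(c).

By \eqref{eq:lk}, the linking number of points of $\operatorname{Fix}(A^k)$ represented by $v,w\in V$ is $v\cdot(A^k-1)w$ modulo $\Z$. Replacing $A^k$ by $A^{-k}$ in this formula changes its sign. Since $\theta=\psi_*$, it follows that $\theta$ multiplies $\lk$ by $\epsilon\deg\psi$. If this sign were $-1$, then $4\lk=0$, so $4G_k=0$ and $|G_k|\leq4^{2g}$. This is false for large $k$.
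\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:fibered} to $h_\sigma$ and $h_\tau$. Both braids are pseudo-Anosov, so we may take $\phi$ and $\phi'$ to commute with the covering involutions $\iota$ and $\iota'$. These act by $-1$ on homology and have derivative $-I$. Recall that $\psi$ is affine and $f'\psi=\theta f$. The map $\psi\iota\psi^{-1}\iota'$ is a translation automorphism acting trivially on homology, so $\psi\iota=\iota'\psi$.

We claim that $\psi(p)=p'$. The point $z=\psi(p)$ is fixed by $\iota'$ and satisfies $f'(z)=0$. Suppose $z\neq p'$. Join the images of $p'$ and $z$ in the quotient sphere by an embedded arc that misses the other branch points. Its two lifts form a nonseparating curve $c$. Uniqueness of the Franks map gives $f'\iota'=-f'$. So if $\tilde f'$ changes by $v$ along one lift, it changes by $-v$ along the other, and $[c]=2v$. As $[c]$ is primitive, $v\notin H'$. This contradicts $f'(z)=0$.

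Thus $\psi$ descends to a homeomorphism of the $n$-punctured plane, of degree $\epsilon$, that conjugates $\sigma^a$ to $\tau^{\epsilon a}$. Reflection in the line through the punctures carries $\tau^{-1}$ to $\tau^r$. Therefore
\[\sigma^a\sim\tau_1^a\Delta^{2j}\]
for some $j\in\Z$, where $\tau_1$ is $\tau$ or $\tau^r$.

To see that $j=0$, let $e$ denote the exponent sum. By \cite{It}, the contact structure supported by $h_\beta$ has
\[d_3(\beta)=-\tfrac34\sig(\widehat\beta)-\tfrac12e(\beta)+\text{const}(n).\]
In particular $d_3(\beta^r)=d_3(\beta)$. The signature is a quasimorphism on $B_n$ \cite{GG}, and for odd $n$ the closure of $\Delta^{2m}$ has signature $-m(n^2-1)/2+O(1)$ \cite{GLM}. By Lemma \ref{lem:floer}(d),
\[0=d_3(\sigma^{ak})-d_3(\tau_1^{ak})=-\frac{(n-1)(n-3)}8\,jk+O(1)\]
as $k\to\infty$. Since $n\geq5$, we get $j=0$. Roots in $B_n$ are unique up to conjugacy \cite{GM}, so $\sigma\sim\tau_1$.
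\end{proof}

\section{Partial Reversal: $\SKh$ and $\HFL$ Fail}

We now answer Questions (1) and (2) for the two theories for which they were asked.

\begin{theorem}\label{thm:fail}
For every odd $n\geq3$ and every $m$, there are alternating pseudo-Anosov braids $\beta_1,\dots,\beta_m\in B_n$, none conjugate to another or to the reverse of another, such that for all $i,j$ and all $k\geq0$:
\begin{enumerate}[(a)]
\item $\SKh(\widehat{\beta_i^k})\cong\SKh(\widehat{\beta_j^k})$;
\item $\HFL(\widehat{\beta_i^k}\cup B)\cong\HFL(\widehat{\beta_j^k}\cup B)$.
\end{enumerate}
\end{theorem}

We need two lemmas. The first reduces link Floer homology to its Euler characteristic.

\begin{lemma}\label{lem:qa}
Let $D$ be a connected alternating diagram in the annulus whose linking number with $B$ is odd. Then $D\cup B$ is quasi-alternating. Its determinant is the sum of those of the two resolutions at any crossing of $D$ whose resolutions are both connected.
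\end{lemma}

\begin{proof}
Compute the determinant from the Kauffman bracket at a primitive eighth root of unity, expanding only at the crossings of $D$. A state containing an inessential circle contributes $0$. Any other state $s$ consists of an odd number $m(s)$ of essential circles. Together with $B$ these form a connected sum of Hopf links, with bracket $2^{m(s)}$.

Checkerboard color the sphere. As $D$ is alternating, the smoothings that join black faces all have the same type. In a contributing state the black region consists of one disk and some annuli, so it has Euler characteristic $1$. This fixes the number of smoothings of each type. So all contributions have the same phase, and
\[\det(D\cup B)=\sum_s2^{m(s)}.\]
This proves additivity. The sum is positive, because a connected diagram has a state with one circle.

Now induct on the number of crossings. If some crossing has two connected resolutions, we are done. Otherwise each crossing lies on a simple closed curve that meets $D$ only there. We can take these curves to be disjoint, since two closed curves in the sphere cannot cross exactly once.

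If one of the curves is inessential in the annulus, untwist its crossing and use induction. If all are essential, they are concentric. Each extends to a sphere meeting $D$ twice and $B$ twice. The link is a $4$-braid between consecutive spheres and a trivial tangle in each of the two end balls. (With no crossings it is the Hopf link.) So $D\cup B$ is a two-bridge link of nonzero determinant, which is quasi-alternating.
\end{proof}

Let $\mathcal H_n$ be the Hecke algebra, the quotient of the group algebra of $B_n$ over $\Q(q)$ by the relations $(\sigma_i-1)(\sigma_i+q^2)=0$. The Burau and Temperley--Lieb representations factor through it. For $X,X'\in B_3$, write $X\approx X'$ if $X$ and $X'$ are conjugate in $\mathcal H_3$ by an invertible polynomial in $\sigma_1$.

\begin{lemma}\label{lem:reverse}
If $X\in B_3$ is alternating, then $X\approx X^r$.
\end{lemma}

\begin{proof}
The algebra $\mathcal H_3$ is the sum of two copies of $\Q(q)$, in which $X$ and $X^r$ agree, and the $2\times2$ matrix algebra of the reduced Burau representation. Diagonalize $\sigma_1$ in the latter. Every invertible diagonal matrix is then the image of an invertible polynomial in $\sigma_1$.

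A $2\times2$ matrix with nonzero off-diagonal entries is conjugate to its transpose by a diagonal matrix. By irreducibility this applies to $\sigma_2$, and it follows that $X^r$ is diagonally conjugate to the transpose of $X$. So it suffices to show that the off-diagonal entries of $X$ are nonzero. If one of them vanished, the commutator of $X$ and $\sigma_1$ would have trace $2$.

At $q^2=-1$, in the usual basis, $\sigma_1$ and $\sigma_2^{-1}$ become $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. The lower left entry $c$ of $X$ is then positive, and the trace of the commutator is $2+c^2\neq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
Define $3$-braids indexed by strings of signs. Put $X_\emptyset=\sigma_2^{-1}$, and for a string $s$ of length $i-1$ put
\[X_{s+}=X_s\,\sigma_1^{2i-1}X_s\,\sigma_1^{2i}X_s,\qquad X_{s-}=X_s\,\sigma_1^{2i}X_s\,\sigma_1^{2i-1}X_s.\]
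Then $X_s^r=X_{-s}$. If $X_s\approx X_{s'}$, then $X_{s+}\approx X_{s'+}$ and $X_{s-}\approx X_{s'-}$. By Lemma \ref{lem:reverse} we also have $X_{s+}\approx X_{(-s)-}$. By induction, all the $X_s$ with $s$ of a given length $l\geq1$ are equivalent. For these $2^l$ strings put
\[\gamma_s=\sigma_1^{2l+1}X_s\in B_3,\qquad \beta_s=\gamma_s\,\sigma_3\sigma_4^{-1}\cdots\sigma_{n-2}\sigma_{n-1}^{-1}\in B_n.\]
The $\beta_s$ are alternating, and so pseudo-Anosov by Lemma \ref{lem:alt}.

A polynomial in $\sigma_1$ commutes with $\sigma_i$ for $i\geq3$. So the $\beta_s$ are conjugate in $\mathcal H_n$, and so are their $k$th powers. These powers therefore have the same annular Jones polynomial and the same Burau characteristic polynomial. Setting $q=1$ shows that their closures have the same number of components.

For $k\geq1$, each $\beta_s^k$ reduces to $\sigma_1\sigma_2^{-1}\cdots\sigma_{n-1}^{-1}$ by deleting letters, and the numbers of positive and of negative letters deleted do not depend on $s$. Each deletion happens at a crossing with two connected resolutions. Determinants add at such a crossing, both without $B$ and, by Lemma \ref{lem:qa}, with it. By \cite[Lem.~3]{MO}, the deletion changes the signature by the sign of the letter. So the signatures of $\widehat{\beta_s^k}$ and $\widehat{\beta_s^k}\cup B$ are independent of $s$. Statements (a) and (b) now follow from Subsection \ref{sec:two} and Lemma \ref{lem:qa}.

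Finally, suppose $\beta_s$ is conjugate to $\beta_{s'}$ or to $\beta_{s'}^r$. Destabilizing, we see that $\widehat\gamma_s$ is isotopic in $S^3$ to $\widehat\gamma_{s'}$ or to $\widehat\gamma_{-s'}$. By Birman and Menasco \cite{BMe}, two $3$-braids with isotopic closures are conjugate, or are related by a flype, or are conjugate to braids of the form $\sigma_1^b\sigma_2^{\pm1}$. A flype of a $3$-braid gives a conjugate of its reverse.

In $PSL_2(\Z)$, alternating words are conjugate only if they differ by a cyclic rotation. The image of $\sigma_1^b\sigma_2^{\pm1}$, when hyperbolic, is conjugate to an alternating word with just two syllables, which excludes the last case. So $\gamma_s$ is a cyclic rotation of $\gamma_{\pm s'}$. The syllable $\sigma_1^{2l+1}$ occurs only once in each, and hence $s=\pm s'$. The $2^{l-1}$ strings beginning with $+$ give the required braids.
\end{proof}

\begin{remark}
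For $n\geq5$, Theorem \ref{thm:main} says that the lifted axis distinguishes any two of these braids after passing to some power. Its proof uses hyperbolicity to produce the Franks map, orientability to make that map finite-to-one, and $n\geq5$ to keep its image from filling the torus. We do not know whether any of these hypotheses is necessary.

\begin{question}\label{q:open}
Do the groups $\HFK(\Sigma(\widehat{\sigma^k}),\wt B)$, for $k\geq1$, determine every pseudo-Anosov braid $\sigma$ up to conjugacy and reversal?
\end{question}
\end{remark}

\end{document}
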